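\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Factorization and automatic continuity]{Factorization of vector sequences and
automatic continuity for $C^*$-algebras of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a $C^*$-algebra on a Hilbert space $H$, and let $T_1,T_2$ be additive maps from
$H$ to a Banach space $X$ such that $T_1a=\Phi(a)T_2$ for $a\in A$, where $\Phi(a)\in B(X)$.
Fidaleo and Zsid\'o proved that $T_1$ is bounded if $\Phi$ is bounded and real linear and $A$
is a von Neumann algebra satisfying a multiplicity condition. We show that $T_1$ is bounded,
with no hypothesis on $\Phi$, whenever $A''$ has no finite type I summand. We determine
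exactly, in ZFC, for which $A$ the conclusion holds for arbitrary, for real linear, and for
bounded real linear $\Phi$. The tools are a factorization of vector sequences through mutually
orthogonal left ideals, and a linear functional on an arbitrary field extension of $\mathbb C$
whose product form factors through a Hilbert space. As an application, we weaken the
hypotheses of the Fidaleo--Zsid\'o criterion for a von Neumann algebra to be standard.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a $C^*$-algebra acting non-degenerately on a complex Hilbert space $H$, let $X$ be
a Banach space, and let $\Phi$ map $A$ into the algebra $B(X)$ of bounded linear operators on
$X$. Two additive maps $T_1,T_2:H\to X$ are said to \emph{intertwine} $A$ with $\Phi$ if
\begin{equation}\label{inter}
T_1a=\Phi(a)\,T_2,\qquad a\in A .
\end{equation}
We ask when this relation makes $T_1$ bounded.

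Suppose first that $A=M$ is a von Neumann algebra. Griffin \cite{Gr} showed that all linear
operators on $H$ commuting with $M$ are bounded exactly when no finite-dimensional direct
summand of $M$ acts on an infinite-dimensional space. A criterion of the same kind for maps on
corners $qMp$ is due to Brown (\cite{Br}, Theorem 2.1). Fidaleo and Zsid\'o (\cite{FZ},
Theorem 5.1) treated the general relation \eqref{inter}. They proved that $T_1$ is bounded
under two assumptions: $\Phi$ is real linear and bounded, and each sequence in $H$ lies in
the closure of $M\zeta_1+\dots+M\zeta_n$ for some finite family of vectors. The second
assumption excludes, for instance, a II$_1$ factor with infinite commutant. The first is
essential to their method, a quantitative BT-Theorem which obtains a vector sequence by
applying operators of small norm to fixed vectors.

We shall remove both assumptions, as well as the weak closedness of $A$, as far as this is
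possible. Put $M=A''$, let $z_n$ ($n=1,2,\dots$) be the central projection carrying the type
I$_n$ part of $M$, and consider three successively weaker conditions:
\begin{itemize}
\item[(C1)] $z_n=0$ for every $n$;
\item[(C2)] $\dim z_nH<\infty$ for every $n$;
\item[(C3)] $\dim pH<\infty$ for every central projection $p\in M$ with $\dim Mp<\infty$.
\end{itemize}
Our main result (Theorem \ref{main}) is that \emph{\eqref{inter} forces $T_1$ to be bounded
for all maps $\Phi$ if and only if {\rm(C1)} holds, for all real linear $\Phi$ if and only if
{\rm(C2)} holds, and for all bounded real linear $\Phi$ if and only if {\rm(C3)} holds.}
Thus nothing has to be assumed about $\Phi$ when, for example, $A$ is simple and
infinite-dimensional, or $A''$ is an infinite-dimensional factor. For any $A$ and any $\Phi$,
a discontinuity of $T_1$ is confined to finitely many of the spaces $z_nH$
(Proposition \ref{tail}).

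The case of bounded $\Phi$ yields to the classical continuity ideal method, as used by
Ringrose \cite{R} for derivations; see \cite{D}, and \cite{Fl} for recent work. The other two
cases need more. For maps defined on the algebra itself, related problems were studied by
Sinclair \cite{Si} and Laursen \cite{L}, with conclusions such as continuity on a dense
subalgebra. Albrecht and Dales \cite{AD} characterized, under the continuum hypothesis, the
von Neumann algebras all of whose homomorphisms are continuous, by a condition resembling
(C2). Our positive results rest on a factorization theorem (Theorem \ref{factor}) in which,
in contrast to the BT-Theorem, the operators are fixed and the vectors vary. Our
counterexamples come from a functional on fields (Theorem \ref{field}) and need no
continuum hypothesis. It matters here that $T_1$ and $T_2$ may differ: the Appendix shows
that the problem with $T_1=T_2$ is undecidable in ZFC.

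A von Neumann algebra $M$ is called \emph{standard} if $JMJ=M'$ for a conjugation $J$ with
$JzJ=z^*$ on the centre. By \cite{FZ}, Theorem 2.4, any antilinear bijection can take the place
of $J$ in this definition. We show that an injective additive map with dense range suffices,
and that it need only intertwine a dense $C^*$-subalgebra of $M$ with a dense subset of $M'$
(Theorem \ref{standard}). We also give the optimal form of \cite{FZ}, Proposition 6.1, on
operators implementing homomorphisms (Proposition \ref{implement}).

For von Neumann algebras we refer to \cite{SZ}. The symbols $A,H,M,z_n$ keep the above
meaning throughout, and we adopt the following conventions.
\begin{itemize}
\item $w_N=1-z_1-\dots-z_N$.
\item $l(x)$, $r(x)$ and $z(x)$ are the left, right and central supports of $x$, and $h^\pm$
are the positive and negative parts of a self-adjoint $h$.
\item A row $y=(y_1,\dots,y_m)$ of operators is viewed as a map $H^m\to H$.
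\item An additive map between Banach spaces is \emph{bounded} if it is continuous. It is then
real linear; otherwise, being $\mathbb Q$-linear, it is unbounded on every ball around $0$.
The closed graph theorem applies to additive maps, since a closed graph is a real subspace.
\end{itemize}

\section{A factorization theorem for vector sequences}

In this section $H$ is separable. Two left ideals $L,L'$ of $A$ are \emph{orthogonal} if
$r(a)r(b)=0$ for all $a\in L$, $b\in L'$. We want infinitely many mutually orthogonal left
ideals, each of them large. As $A$ may have no non-trivial projections, we cannot halve
projections in $A$, and we use square-zero elements instead. The formula $h^+uh^-$ below is
the usual device for lifting such elements (cf.\ \cite{AP}).

\begin{lemma}\label{halving}
Let $B\subset B(H)$ be a $C^*$-algebra, $R$ its weak closure and $e$ the unit of $R$. There is
$x\in B$ such that $x^2=0$ and $e-l(x)-r(x)$ is an abelian projection of $R$.
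\end{lemma}

\begin{proof}
We begin with an approximate version. Take a maximal family of non-zero square-zero partial
isometries $v_\iota\in R$ for which the projections $l(v_\iota)+r(v_\iota)$ are mutually
orthogonal, and let $v$ be its sum. Every non-commutative von Neumann algebra contains a
non-zero square-zero partial isometry, so $f=e-l(v)-r(v)$ is abelian.

By Kaplansky's density theorem there are sequences of contractions $h_i=h_i^*$ and $u_i$ in
$B$ converging $*$-strongly to $l(v)-r(v)$ and $v$. Then $y_i=h_i^+u_ih_i^-$ has square zero
and tends $*$-strongly to $v$. Hence the positive contractions
$d_i=y_i^*y_i+y_iy_i^*$ tend strongly to $e-f$. Since $H$ is separable, some $t\in(0,1)$ is an
eigenvalue of no $d_i$. On $[0,1]$ the function $|\chi_{(t,1]}(s)-s|$ is at most a constant
times $s(1-s)$, and $d_i(1-d_i)\to0$ strongly. Therefore $\chi_{(t,1]}(d_i)\to e-f$ strongly.

Fix a large $i$ and put $x_1=y_i(y_i^*y_i-t)^+$. This is a square-zero contraction in $B$, and
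\[
l(x_1)+r(x_1)=\chi_{(t,1]}(y_iy_i^*)+\chi_{(t,1]}(y_i^*y_i)=\chi_{(t,1]}(d_i).
\]
So $e_1=e-l(x_1)-r(x_1)$ can be placed in any prescribed strong neighbourhood of $f$. By the
choice of $t$, the element $g=(te-d_i)^+\in B+\mathbb Ce$ has support $e_1$. Consequently
$B_1=\overline{gBg}$ is a $C^*$-subalgebra of $B$ with weak closure $e_1Re_1$.

We repeat the construction in $B_1$, and so on. Starting from $e_0=e$, we obtain square-zero
contractions $x_k\in B$, projections $e_k=e_{k-1}-l(x_k)-r(x_k)$, and abelian projections
$f_k\in R$ with $e_k-f_k\to0$ strongly. All the projections $l(x_k),r(x_k)$ are mutually
orthogonal. Thus $x=\sum_k2^{-k}x_k\in B$ satisfies $x^2=0$ and
\[
e-l(x)-r(x)=\lim_k e_k=\lim_kf_k .
\]
This projection is abelian, because the relations $[f_kaf_k,f_kbf_k]=0$, $a,b\in R$, pass to
the strong limit.
\end{proof}

Let $x\in A$ be a contraction. The closed left ideal $\overline{Ax}$ contains all the elements
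$a(x^*x)^{1/k}$ with $a\in A$. Hence, by Kaplansky's theorem and rescaling, for every $x\in A$
\begin{equation}\label{kap}
\text{the unit ball of $\overline{Ax}$ is strongly dense in that of $Mr(x)$.}
\end{equation}

\begin{lemma}\label{baire}
Let $x\in A$, and let $p$ be a finite central projection of $M$ which is a sum of $m$
projections, each equivalent to a subprojection of $r(x)$. Then $pH\subset\overline{yH^m}$ for
some row $y$ with entries in $L=\overline{Ax}$.
\end{lemma}

\begin{proof}
Assume $p\ne0$. There is a row $v$ of $m$ partial isometries in $Mr(x)$ with $vv^*=p$.
By Baire's theorem and separability it suffices to show that, for $\zeta\in pH$ and
$\varepsilon>0$, the open set
\[
\mathcal O=\{y\in L^m:\operatorname{dist}(\zeta,yH^m)<\varepsilon\}
\]
is dense in $L^m$.

Let $y\in L^m$ and $b=yv^*\in Mp$. For $t>0$ let $e_t\in Mp$ be the projection onto the kernel
of $b^*+t$ in $pH$. For distinct $t_1,\dots,t_{i+1}$ we have
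$(e_{t_1}\vee\dots\vee e_{t_i})\wedge e_{t_{i+1}}=0$, since $\prod_{j\le i}(b^*+t_j)$ vanishes
on the range of the first projection and is a non-zero scalar on that of the second. If
$\operatorname{tr}$ is a faithful normal tracial state on $Mp$, the parallelogram law for
projections now gives $\sum_t\operatorname{tr}(e_t)\le1$. Hence $e_t=0$ for some arbitrarily
small $t$, and then $(y+tv)v^*=b+tp$ has dense range in $pH$. Choose $\eta\in H^m$ with
$\|\zeta-(y+tv)\eta\|<\varepsilon$. By \eqref{kap} this inequality persists when $v$ is
replaced by a suitable row $c$ of contractions in $L$. Then $y+tc\in\mathcal O$, and the
entries of $tc$ have norm at most $t$.
\end{proof}

\begin{proposition}\label{ideals}
There exist mutually orthogonal closed left ideals $L_1,L_2,\dots$ of $A$ and integers
$N_j\ge1$ such that, for every $j$, the space $w_{N_j}H$ lies in the closure of the range of
some finite row with entries in $L_j$.
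\end{proposition}

\begin{proof}
Put $A_0=A$ and $p_0=1$. Given a $C^*$-subalgebra $A_{n-1}\subset A$ with weak closure
$p_{n-1}Mp_{n-1}$, choose $x_n\in A_{n-1}$ by Lemma \ref{halving} and set
\[
p_n=l(x_n),\qquad q_n=r(x_n),\qquad A_n=\overline{x_nAx_n^*},\qquad K_n=\overline{Ax_n}.
\]
The weak closure of $A_n$ is $p_nMp_n$, so the construction continues. We have $p_n\sim q_n$,
and $p_{n-1}-p_n-q_n$ is an abelian projection. In particular the $q_n$ are mutually
orthogonal. By induction, $1$ is a sum of $2^n$ projections equivalent to $q_n$ and of $2^n-1$
abelian projections, some of which may be zero.

It follows that $1-z(q_n)$ is a sum of $2^n-1$ abelian projections, whence
\[
w_{2^n-1}\le z(q_n).
\]
Moreover, an abelian projection under $z(q_n)$ is equivalent to a subprojection of $q_n$. So
$z(q_n)$ is a finite sum of projections equivalent to subprojections of $q_n$.

Let $p$ be the largest finite central projection of $M$. By Lemma \ref{baire} there is a
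finite row $y^{(n)}$ over $K_n$ whose range has $pw_{2^n-1}H$ in its closure.

We turn to $1-p$, which lies under every $z(q_n)$. If $p'\le1-p$ is central and $p'q_n$ is
finite, then $p'$ is a finite sum of finite projections, and so $p'=0$. Thus, unless $p=1$, the
projection $(1-p)q_n$ is properly infinite, and it absorbs any finite number of copies of
itself. In either case there is a partial isometry $v_n\in Mq_n$ with $v_nv_n^*=1-p$. Let
$(\zeta_i)$ be dense in $(1-p)H$. By \eqref{kap} there are contractions $c_n\in K_n$ with
\[
\|c_nv_n^*\zeta_i-\zeta_i\|<1/n,\qquad i\le n .
\]
For an infinite set $S\subset\mathbb N$ put $c_S=\sum_{n\in S}2^{-n}c_n$. Since
$c_Sq_n=2^{-n}c_n$ for $n\in S$, the closure of $c_SH$ contains $(1-p)H$.

Finally, split $\mathbb N$ into infinite sets $S_1,S_2,\dots$. Let $L_j$ be the closed linear
span of the $K_n$ with $n\in S_j$, pick $n_j\in S_j$, and put $N_j=2^{n_j}-1$. The required row
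is $(y^{(n_j)},c_{S_j})$.
\end{proof}

An argument in the spirit of Cohen's factorization theorem turns density of the range into an
exact factorization.

\begin{theorem}\label{factor}
{\rm(Factorization through orthogonal left ideals)}
Let $H$ be separable. There exist mutually orthogonal closed left ideals $L_1,L_2,\dots$ of $A$
and integers $N_j,m_j\ge1$ with the following property. For every $j$ and every square summable
sequence $(\xi_k)$ in $w_{N_j}H$ there are $c_1,\dots,c_{m_j}\in L_j$ and square summable
sequences $(\eta_{i,k})_{k\ge1}$ in $H$ such that
\[
\xi_k=\sum_{i=1}^{m_j}c_i\,\eta_{i,k},\qquad k\ge1 .
\]
\end{theorem}

\begin{proof}
Take $L_j$, $N_j$ and a row $y\in L_j^{m_j}$ from Proposition \ref{ideals}. Write
$y=h^{1/2}u$, where $h=yy^*\in A$ and $u$ is a partial isometry with $uu^*=l(h)$. All the
$\xi_k$ lie in $l(h)H$, so the finite measure $\nu(E)=\sum_k\|\chi_E(h)\xi_k\|^2$ has no mass
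at $0$. Choose $\delta_i\downarrow0$ with $\nu([0,\delta_i])\le2^{-i}$, and put
\[
g(0)=0,\qquad g(t)=\Big(1+\sum_i(1-t/\delta_i)^+\Big)^{-1/2}\quad(t>0).
\]
Then $g$ is continuous and $\int g^{-2}\,d\nu<\infty$. Hence $\xi_k=g(h)\zeta_k$ with
$\zeta_k\in l(h)H$ and $\sum_k\|\zeta_k\|^2<\infty$. On $[0,\|h\|]$ the function $g$ is a
uniform limit of functions $P(t)\sqrt t$ with $P$ a polynomial. So the row $c=g(h)u$ is a norm
limit of rows $P(h)y$, and its entries belong to $L_j$. It remains to note that
$\xi_k=c\,(u^*\zeta_k)$.
\end{proof}

\section{Unbounded intertwiners on summands of type I$_n$}

For a set $\Lambda$ we write $\langle u,v\rangle=\sum_\lambda u_\lambda v_\lambda$ for the
bilinear pairing on $\ell^2(\Lambda)$. No proper field extension of $\mathbb C$ has an algebra
norm, but the next theorem provides a substitute. The idea of weighting Laurent coefficients
goes back to Williamson's topology on $\mathbb C(t)$, see \cite{W}.

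\begin{theorem}\label{field}
{\rm(A functional on fields)}
For every field $F\supset\mathbb C$ there are a set $\Lambda$ and $\mathbb C$-linear maps
$\tau:F\to\mathbb C$ and $U,V:F\to\ell^2(\Lambda)$ such that
\begin{equation}\label{pairing}
\tau(1)=1,\qquad \tau(xy)=\langle Ux,Vy\rangle,\qquad x,y\in F .
\end{equation}
If $F$ has cardinality $2^{\aleph_0}$, one can take $\Lambda=\mathbb Q$.
\end{theorem}

\begin{proof}
The assertion passes to subfields containing $\mathbb C$. Suppose that the elements of a field
are formal series $x=\sum_{\gamma\in\Gamma}x_\gamma t^\gamma$ with well-ordered supports in an
ordered abelian group $\Gamma$, and that $W:\Gamma\to(0,\infty)$ satisfies
\begin{equation}\label{weight}
W(\gamma)W(-\gamma)=1,\qquad \sum_\gamma|x_\gamma|W(\gamma)<\infty
\quad\text{for every $x$ in the field.}
\end{equation}
Then \eqref{pairing} holds with $\tau(x)=x_0$, $(Ux)_\gamma=x_\gamma W(\gamma)$ and
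$(Vx)_\gamma=x_{-\gamma}W(-\gamma)$.

\smallskip
\emph{Step 1: fields of cardinality $2^{\aleph_0}$.} The field of convergent Puiseux series
satisfies \eqref{weight} with $\Gamma=\mathbb Q$ and $W(q)=e^{-q|q|}$. It is algebraically closed
by the Newton--Puiseux theorem. The series $e^{\lambda t}$, with $\lambda$ in a
$\mathbb Q$-basis of $\mathbb R$, are algebraically independent over $\mathbb C$. By Steinitz's
theorem, $F$ embeds in this field over $\mathbb C$.

\smallskip
\emph{Step 2: purely transcendental extensions.} Let $F_0=\mathbb C(t_\iota:\iota\in I)$. Order
$I$ totally, and order the group $\Gamma=\mathbb Z^{(I)}$ of finitely supported families by the
sign of the first non-zero coordinate. Then $F_0$ is a subfield of the field of Hahn series
with exponents in $\Gamma$. For $\gamma\ne0$, let $n_1,\dots,n_m$ be its non-zero coordinates,
listed in the order of $I$, and let $j$ be the first index at which $|n_j|^{1/j}$ is maximal. Put
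\[
\epsilon(\gamma)=\operatorname{sign}n_j,\qquad|\gamma|=\sum_i|n_i|,\qquad
W(\gamma)=e^{-\epsilon(\gamma)|\gamma|^2},\qquad W(0)=1 .
\]
The first condition in \eqref{weight} is clear. Dividing a denominator by its lowest term, we
see that $F_0$ is spanned by elements
\[
x=t^\beta\Big(1-\sum_{l=1}^rc_lt^{\alpha_l}\Big)^{-1}
=\sum_{k\in\mathbb N_0^r}\binom{|k|}{k}c^k\,t^{\gamma(k)},\qquad
\gamma(k)=\beta+\sum_lk_l\alpha_l ,
\]
with all $\alpha_l>0$; here we use multi-index notation. It suffices to check the second
condition for such an $x$.

Let $\iota_1<\dots<\iota_d$ cover the supports of $\beta$ and of the $\alpha_l$, and let $b$ bound
the moduli of their coordinates. Fix $k$, and let $\gamma_j$ be the coordinate of $\gamma(k)$ at
$\iota_j$. Put $\kappa_j=1+\sum k_l$, where we sum over those $l$ for which $\alpha_l$ has its
first non-zero coordinate at one of $\iota_1,\dots,\iota_j$. Thus $\kappa_0=1$ and
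$\kappa_d=1+|k|$. Since the leading coordinates of the $\alpha_l$ are at least $1$,
\[
\gamma_j\ge(\kappa_j-\kappa_{j-1})-b\,\kappa_{j-1}.
\]
Induction gives $\kappa_j\le(b+1)^j(1+|\gamma_1|+\dots+|\gamma_j|)$. With $C=(b+1)^d$ we obtain
\begin{equation}\label{growth}
|k|\le C(1+|\gamma(k)|),\qquad -\gamma_j\le C(1+|\gamma_1|+\dots+|\gamma_{j-1}|).
\end{equation}

Suppose that $\epsilon(\gamma(k))=-1$. With $n_i$ and $j$ as in the definition of $\epsilon$,
put $s=|n_j|^{1/j}\ge1$. Then $|n_i|\le s^i$ for all $i$, and \eqref{growth} yields
\[
s^j=-n_j\le C(1+s+\dots+s^{j-1})\le Cd\,s^{j-1}.
\]
So $s\le Cd$. This bounds $|\gamma(k)|$, and hence $|k|$. It follows that
$W(\gamma(k))\le e^{-(|k|/C-1)^2}$ for all but finitely many $k$. As
$\sum_{|k|=n}\binom nk|c^k|=(\sum_l|c_l|)^n$, the sum in \eqref{weight} converges. We have thus
found maps $\tau_0,U_0,V_0$ satisfying \eqref{pairing} on $F_0$.

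\smallskip
\emph{Step 3: the general case.} We may assume that $F$ is the algebraic closure of such a field
$F_0$. Let $G$ be the Galois group, and let $E(x)\in F_0$ be the mean of the finite orbit $Gx$.
The map $E$ is $F_0$-linear and $G$-invariant, and $E(1)=1$. As a complex representation of $G$,
the field $F$ is the direct sum of its isotypic components $F_\sigma$, where $\sigma$ runs over
the classes of irreducible representations with open kernel. Each $F_\sigma$ is an $F_0$-subspace
of the fixed field of $\ker\sigma$, so it has finite dimension over $F_0$. By Schur's lemma,
$E(F_\sigma F_{\sigma'})=0$ unless $\sigma'$ is contragredient to $\sigma$.

Joining bases of the $F_\sigma$, we get an $F_0$-basis $(e_i)$ of $F$ for which the matrix
$d_{ij}=E(e_ie_j)$ has finitely many non-zero entries in each row and each column. Let
$\Delta=\{(i,j):d_{ij}\ne0\}$. For $x=\sum_ix_ie_i$ with $x_i\in F_0$, define
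\[
\tau(x)=\tau_0(E(x)),\qquad Ux=\big(U_0(x_id_{ij})\big)_{(i,j)\in\Delta},\qquad
Vx=(V_0x_j)_{(i,j)\in\Delta}.
\]
Both families have finitely many non-zero terms, so they lie in $\ell^2(\Delta\times\Gamma)$.
Moreover $\tau(xy)=\sum_{(i,j)\in\Delta}\tau_0(x_id_{ij}y_j)=\langle Ux,Vy\rangle$.
\end{proof}

\begin{proposition}\label{example}
Suppose that $\dim z_nH=\infty$ for some $n$. Then there are a Hilbert space $X$ and linear maps
$\Phi:M\to B(X)$ and $T_1,T_2:H\to X$ such that $T_1x=\Phi(x)T_2$ for all $x\in M$ and $T_1$ is
unbounded. If $H$ is separable, one can take $X=H$.
\end{proposition}

\begin{proof}
Identify $z_nH$ with $K^n$ and $Mz_n$ with $M_n(Z)$, where $Z$ is an abelian von Neumann algebra
on an infinite-dimensional Hilbert space $K$. We first find a field $F\supset\mathbb C$, a
homomorphism $\pi:Z\to F$, a linear map $\rho:K\to F$ and a vector $\zeta\in K$ with
\begin{equation}\label{rho}
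\rho(b\xi)=\pi(b)\rho(\xi)\quad(b\in Z,\ \xi\in K),\qquad\rho(\zeta)=1,\qquad
\zeta\in\overline{\ker\rho}.
\end{equation}

If $Z$ is finite-dimensional, it has a minimal projection $p$ with $\dim pK=\infty$. We then take
$F=\mathbb C$, the character $\pi$ with $\pi(p)=1$, and an unbounded functional $\rho=\rho p$.

Otherwise, choose mutually orthogonal non-zero projections $p_j\in Z$ and unit vectors
$\zeta_j\in p_jK$, and put $\zeta=\sum_{j\ge1}2^{-j}\zeta_j$. Identify $\overline{Z\zeta}$ with a
space $L^2(\mu)$, so that $\zeta$ becomes the function $1$ and $Z$ acts as $L^\infty(\mu)$. In the
algebra $L^0(\mu)$ of classes of measurable functions, the $p_j$ generate a proper ideal. Let
$\mathfrak m$ be a maximal ideal containing it, and put $F=L^0(\mu)/\mathfrak m$. Let $\pi$ be the
natural map, and let $\rho$ be the orthogonal projection of $K$ onto $L^2(\mu)$ followed by the
quotient map. Then \eqref{rho} holds, since $\zeta=\sum_jp_j\zeta$ and $\rho(p_j\zeta)=0$.

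Now take $\tau,U,V$ from Theorem \ref{field}, put $X=\ell^2(\Lambda)^n$, and fix
$0\ne\omega\in X$. Writing $z_n\xi=(\xi_1,\dots,\xi_n)$ and $xz_n=(x_{ij})$, define
\begin{gather*}
T_1\xi=\tau(\rho(\xi_1))\,\omega,\qquad T_2\xi=\big(V\rho(\xi_j)\big)_{j=1}^n,\\
\Phi(x)(u_1,\dots,u_n)=\sum_{j=1}^n\langle U\pi(x_{1j}),u_j\rangle\,\omega .
\end{gather*}
Each $\Phi(x)$ is bounded, and $T_1x=\Phi(x)T_2$ by \eqref{pairing} and \eqref{rho}. The kernel
of $T_1$ is not closed, so $T_1$ is unbounded. If $H$ is separable, then $F$ has cardinality
$2^{\aleph_0}$, because every element of $L^0(\mu)$ is a quotient of two elements of $L^2(\mu)$.
We may then take $X=\ell^2(\mathbb Q)^n\cong H$.
\end{proof}

In particular, the boundedness of $\Phi$ cannot simply be deleted from \cite{FZ}, Theorem 5.1,
even for the standard algebra $L^\infty[0,1]$ on $L^2[0,1]$.

\section{Automatic continuity of intertwining operators}

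The space $H$ is now arbitrary. We call an additive map $T$ from $H$ to a Banach space
\emph{$A$-dominated} if there are functions $C:A\to[0,\infty)$ and $D:H\to[0,\infty)$ with
\[
\|Ta\xi\|\le C(a)D(\xi),\qquad a\in A,\ \xi\in H .
\]
This is the module version of the separable maps of \cite{L}. The map $T_1$ in \eqref{inter} is
always $A$-dominated. We start with a form of the gliding hump argument of Bade and Curtis
\cite{BC}.

\begin{lemma}\label{hump}
Let $T$ be an additive map from $H$ to a Banach space, and let $c_1,c_2,\dots\in B(H)$ have
mutually orthogonal right supports. If $\|Tc_n\xi\|\le C_nD(\xi)$ for all $n$ and $\xi$, with
$C_n,D(\xi)\in[0,\infty)$, then at least one of the maps $Tc_n$ is bounded.
\end{lemma}

\begin{proof}
Otherwise there are $\eta_n\in r(c_n)H$ with $\|\eta_n\|\le2^{-n}$ and $\|Tc_n\eta_n\|>nC_n$.
The vector $\eta=\sum_n\eta_n$ satisfies $c_n\eta=c_n\eta_n$. Hence $nC_n<C_nD(\eta)$ for all
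$n$, which is impossible.
\end{proof}

To pass to separable subspaces we need an algebraic description of $w_N$. Let
\[
P_N(x_1,\dots,x_{2N})=\sum_{\sigma}\operatorname{sign}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(2N)}
\]
be the standard polynomial of degree $2N$. By the Amitsur--Levitzki theorem \cite{AL}, it
vanishes on $M_n(\mathbb C)$ exactly when $n\le N$. It is separately weakly continuous, and every
non-zero direct summand of $Mw_N$ contains a copy of $M_{N+1}(\mathbb C)$. Hence, for a weakly
dense set $\mathcal S\subset M$ and a central projection $p$,
\begin{equation}\label{PI}
P_N\text{ vanishes on }\mathcal Sp\iff p\le1-w_N .
\end{equation}
Let $J_N(A)$ be the closed ideal of $A$ generated by the values of $P_N$. The projection onto
$\overline{J_N(A)H}$ is central in $M$, so \eqref{PI} gives
\begin{equation}\label{wN}
w_NH=\overline{J_N(A)H}.
\end{equation}

\begin{proposition}\label{tail}
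If $T$ is $A$-dominated, then $Tw_N$ is bounded for some $N$.
\end{proposition}

\begin{proof}
Suppose first that $H$ is separable, and take $L_j,N_j$ from Theorem \ref{factor}. By Lemma
\ref{hump} there is $j$ such that $Tc$ is bounded for every $c\in L_j$. For a square summable
sequence $(\xi_k)$ in $w_{N_j}H$ we then have
\[
T\xi_k=\sum_{i=1}^{m_j}Tc_i\,\eta_{i,k}\longrightarrow0 .
\]
Hence $T$ is bounded on $w_{N_j}H$.

In general, suppose that the assertion fails. For all $N,k\ge1$ choose $\xi_{N,k}\in w_NH$ with
$\|\xi_{N,k}\|\le1$ and $\|T\xi_{N,k}\|\ge k$. Using \eqref{wN} and an approximate unit, we get
$\xi_{N,k}\in\overline{J_N(A)\xi_{N,k}}$. These relations involve only countably many elements
of $A$. So there is a separable $C^*$-subalgebra $B\subset A$ with
$\xi_{N,k}\in\overline{J_N(B)\xi_{N,k}}$ for all $N,k$. The closed span $K$ of the spaces
$B\xi_{N,k}$ is separable and contains every $\xi_{N,k}$, and the $C^*$-algebra $B|K$ acts
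non-degenerately on it. Choosing a preimage in $B$ for each element of $B|K$, we see that $T|K$
is $(B|K)$-dominated. By the separable case and \eqref{wN}, $T$ is bounded on
$\overline{J_N(B|K)K}$ for some $N$. This space contains $\xi_{N,k}$ for all $k$, a contradiction.
\end{proof}

For bounded $\Phi$ we also use the \emph{continuity ideal}
\[
I(T)=\{a\in A: Tba\text{ is bounded for all }b\in A+\mathbb C1\},
\]
which is a two-sided ideal of $A$. The proof of the next lemma follows Ringrose \cite{R}.

\begin{lemma}\label{closed}
If $T$ is $A$-dominated and $I(T)$ is closed, then $T(1-p)$ is bounded for some central
projection $p\in M$ with $\dim Mp<\infty$.
\end{lemma}

\begin{proof}
Write $I=I(T)$. If $A/I$ were infinite-dimensional, it would contain a self-adjoint element with
infinite spectrum. Applying functional calculus to a self-adjoint lift, we would find positive
elements $a_n\in A\setminus I$ with mutually orthogonal supports. For suitable
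$b_n\in A+\mathbb C1$ all the maps $Tb_na_n$ would be unbounded, contrary to Lemma \ref{hump}.

Let $1-p$ be the projection onto $\overline{IH}$. It is central, and $Mp=Ap$ is finite-dimensional.
By the Cohen--Hewitt factorization theorem (see \cite{D}, Section 2.9), every null sequence in
$\overline{IH}$ has the form $(a\eta_k)$ with $a\in I$ and $\eta_k\to0$. Thus $T$ is continuous on
$(1-p)H$.
\end{proof}

Let us say that a map $\Phi:A\to B(X)$ \emph{forces boundedness} if, whenever additive maps
$T_1,T_2$ satisfy \eqref{inter}, both $T_1$ and the map
\[
\widehat T_2:H\longrightarrow X\Big/\bigcap_{a\in A}\ker\Phi(a)
\]
induced by $T_2$ are bounded. This is the conclusion of \cite{FZ}, Theorem 5.1.

\begin{theorem}\label{main}
{\rm(Exact criteria for automatic boundedness)}
Let $A$ be a $C^*$-algebra acting non-degenerately on a Hilbert space $H$. With $X$ ranging over
all Banach spaces,
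\begin{itemize}
\item[(1)] every map $\Phi:A\to B(X)$ forces boundedness if and only if {\rm(C1)} holds;
\item[(2)] every real linear map $\Phi:A\to B(X)$ forces boundedness if and only if {\rm(C2)} holds;
\item[(3)] every bounded real linear map $\Phi:A\to B(X)$ forces boundedness if and only if
{\rm(C3)} holds.
\end{itemize}
Whenever one of these conditions fails, there is a corresponding counterexample in which $X$ is a
Hilbert space and $T_1$ is unbounded. In {\rm(2)} and {\rm(3)} the maps $\Phi,T_1,T_2$ of the
counterexample can be taken complex linear.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} As in \cite{FZ}, it is enough to treat $T_1$. Indeed, let $T_1$ be bounded,
let $\xi_k\to0$, and let $\widehat T_2\xi_k$ tend to the class of $u\in X$. Each $\Phi(a)$ factors
through the quotient, so $\Phi(a)u=\lim_kT_1a\xi_k=0$. Thus $\widehat T_2$ has closed graph.

Under (C1) we have $w_N=1$ for all $N$, and Proposition \ref{tail} applies directly.

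Next let $\Phi$ be real linear, and let $p$ be a central projection with $\dim pH<\infty$. Since
$Ap=Mp$, some $a\in A$ satisfies $ap=p$. For $\xi\in pH$ and real $\lambda$ we get
$T_1(\lambda\xi)=\Phi(\lambda a)T_2\xi=\lambda T_1\xi$. Hence $T_1p$ is bounded. Under (C2) this
applies to $p=1-w_N$, and Proposition \ref{tail} completes the argument.

If $\Phi$ is moreover bounded, then $I(T_1)$ is closed. For if $a_k\in I(T_1)$ and $a_k\to a$, then
the bounded maps $T_1ba_k=\Phi(ba_k)T_2$ converge pointwise to $T_1ba$, which is therefore bounded
by the Banach--Steinhaus theorem. Take $p$ from Lemma \ref{closed}. Under (C3) we have
$\dim pH<\infty$, so both $T_1(1-p)$ and $T_1p$ are bounded.

\emph{Necessity.} If (C3) fails, we use the obstruction in Griffin's theorem. Some direct summand
$Mp$ has the form $M_n(\mathbb C)\otimes1$ on $\mathbb C^n\otimes K$ with $\dim K=\infty$. Take
$X=H$, $\Phi(a)=a$ and
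\begin{equation}\label{griffin}
T_1=T_2=(1\otimes S)\oplus1_{(1-p)H},
\end{equation}
where $S$ is an unbounded linear bijection of $K$.

If (C2) fails, Proposition \ref{example} supplies the counterexample.

If (C2) holds and (C1) fails, identify some $z_nH\ne0$ with $X=\mathbb C^d$. Let $\sigma:X\to X$
apply a discontinuous field automorphism of $\mathbb C$ to each coordinate. Then
$\Phi(a)=\sigma\,(a|X)\,\sigma^{-1}$ is a complex linear operator on $X$ for each $a\in A$, and the
unbounded map $T_1=T_2=\sigma z_n$ satisfies \eqref{inter}.
\end{proof}

\begin{remark}
Proposition \ref{tail} also applies when $T_1a-\Phi(a)T_2$ is merely bounded for each $a\in A$:
take $D(\xi)=\|T_2\xi\|+\|\xi\|$. For example, under (C2) an everywhere defined linear operator on
$H$ is bounded as soon as its commutator with each element of $A$ is bounded.
\end{remark}

\section{Two applications}

The first application extends Theorem 2.4 and Proposition 3.3 of \cite{FZ}, which concern an
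antilinear bijection $T$, with $A=M$ and $\mathcal B=M'$. Once $T$ is known to be bounded, we use
cyclic and separating vectors and uniform components in the manner of \cite{FZ}, Section 2.

\begin{theorem}\label{standard}
{\rm(An additive criterion for standardness)}
Let $M$ be a von Neumann algebra on $H$ and $A$ a weak$^*$ dense $C^*$-subalgebra of $M$. Then $M$
is standard if and only if there is an injective additive map $T:H\to H$ with dense range,
commuting with the central projections of $M$, such that
\[
\{Ta:a\in A\}=\{bT:b\in\mathcal B\}
\]
for some weak$^*$ dense subset $\mathcal B$ of $M'$. For every such $T$ there is a central
projection $p_0$ of finite rank with $T(1-p_0)$ bounded. In particular, $T$ is bounded if it is
real linear.
\end{theorem}

\begin{proof}
If $M$ is standard, take $T=J$ and $\mathcal B=JAJ$. Conversely, let $T$ be given. For $x\in M$
there is at most one $y\in M'$ with $Tx=yT$; we denote it by $\theta(x)$ when it exists. Then
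$\theta$ is an injective ring homomorphism on a subring of $M$ containing $A$, and
$\theta(A)=\mathcal B$. The hypotheses pass to direct summands, and standardness passes to direct
sums. So we may assume that $M$ is of type I$_n$ with $n$ finite, or satisfies (C1).

Let $M$ be of type I$_n$. For each central projection $p$, the polynomial $P_N$ vanishes on $Ap$ if
and only if it vanishes on $\mathcal Bp$. By \eqref{PI}, applied to $M$ and to $M'$, the commutant is
of type I$_n$ too. Hence $M$ is spatially isomorphic to $Z\otimes M_n(\mathbb C)\otimes1_n$ with $Z$
maximal abelian, and this algebra is standard.

Now assume (C1). By Theorem \ref{main}(1), $T$ is bounded. The closed graph theorem gives a
constant $c$ with $\|\theta(a)\|\le c\|a\|$ on $A$. As $T$ is weakly continuous, the relation
$Tx=yT$ is preserved by weak operator limits of pairs $(x,y)$. By Kaplansky's theorem and weak
compactness, $\theta$ is defined on all of $M$, is real linear, and has norm at most $c$. If
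$0\ne x\in M$, spectral theory gives $x'\in M$ such that $\|x'\|\le2/\|x\|$ and $x'x$ is a non-zero
projection. Then $\theta(x')\theta(x)$ is a non-zero idempotent, whence
$\|x\|\le2c\|\theta(x)\|$. So $\theta(M)$ meets every closed ball in a weak$^*$ compact set, and it
is weak$^*$ closed by the Krein--\v Smulian theorem. We conclude that $\theta(M)=M'$.

It follows that $T$ maps cyclic sets for $M$ to cyclic sets for $M'$, being continuous with dense
range. Being injective, it maps separating sets for $M$ to separating sets for $M'$. Equivalently,
on $M$ and on each of its direct summands,
\begin{equation}\label{swap}
\text{$T$ maps cyclic sets to separating sets, and separating sets to cyclic sets.}
\end{equation}

Passing to summands again, we may assume that the centre is $\sigma$-finite, and that each of
$M,M'$ is either $\sigma$-finite or uniform of some uncountable type $\gamma$ (\cite{SZ}, Lemma 7.2
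and Proposition 8.5). The latter means that $1$ is a sum of $\gamma$ equivalent $\sigma$-finite
projections. In the first case the algebra has a countable separating set. In the second, the least
cardinality of a separating set is $\gamma$. By \eqref{swap}, the least cardinalities for $M$ and
$M'$ agree.

If both algebras are uniform of type $\gamma$, so is the commutant of a standard representation of
$M$. A $*$-isomorphism between von Neumann algebras whose commutants are uniform of the same type is
spatial (\cite{SZ}, Theorem 8.6), so $M$ is standard. If $M$ is $\sigma$-finite, it is the direct sum
of an algebra with a cyclic vector and an algebra with a separating vector (\cite{SZ}, Lemma 7.18).
By \eqref{swap} each summand has vectors of both kinds. Hence each has a vector which is both cyclic
and separating \cite{DM}, and $M$ is again standard.

For the last assertion let $M$ be general, and put
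$\mathfrak S=\{\lim_kT\xi_k:\xi_k\to0\}$, where only existing limits are taken. For a central
projection $p$, the closed graph theorem shows that $Tp=pT$ is bounded exactly when
$p\mathfrak S=0$. Let $p_0$ be the least central projection with $\mathfrak S\subset p_0H$. Then
$T(1-p_0)$ is bounded, while $Tp$ is unbounded for every non-zero central projection $p\le p_0$.
By Proposition \ref{tail}, $p_0\le1-w_N$ for some $N$. Since $\|Tp\xi\|\le\|T\xi\|$, Lemma
\ref{hump} shows that the centre of $Mp_0$ is finite-dimensional. So $Mp_0$ is finite-dimensional
and standard, and $\dim p_0H<\infty$.
\end{proof}

\begin{remark}
Neither injectivity nor density of the range can be omitted. Let $M$ be the hyperfinite II$_1$
factor, acting with $\dim_MH=d$, where $d\in(0,\infty)$ and $d\ne1$. Choose an antilinear
$*$-isomorphism $\theta:M\to M'$. It makes the conjugate space of $H$ an $M'$-module of dimension
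$d$, whereas $\dim_{M'}H=1/d$. Hence $Tx=\theta(x)T$ holds for an antilinear isometry $T$ if $d<1$,
and for an antilinear coisometry if $d>1$. Yet $M$ is not standard.
\end{remark}

In \cite{FZ}, Proposition 6.1, the following conclusion is obtained when $A$ is a von Neumann algebra
which has a cyclic vector, is properly infinite or is standard, and $TAT^{-1}$ is closed in $B(X)$.

\begin{proposition}\label{implement}
Condition {\rm(C3)} holds if and only if every linear bijection $T$ from $H$ onto a Banach space $X$
with $TAT^{-1}\subset B(X)$ is bounded.
\end{proposition}

\begin{proof}
If (C3) fails, \eqref{griffin} is a counterexample. Assume (C3), and let
$\mathfrak S=\{\lim_kT\xi_k:\xi_k\to0\}\subset X$ be the separating space of $T$. For $Q\in B(X)$,
the map $QT$ is bounded exactly when $Q\mathfrak S=0$ (see \cite{D}, Section 5.2). Taking
$Q=TaT^{-1}$, we find that $Ta$ is bounded exactly when $a$ vanishes on $T^{-1}\mathfrak S$. Hence
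\[
I(T)=\{a\in A:a\,T^{-1}\mathfrak S=0\}
\]
is closed. By Lemma \ref{closed} and (C3), the linear map $T$ is bounded on a closed subspace of
finite codimension, and therefore on $H$.
\end{proof}

\section{Appendix: The case of a single operator}

Consider the following statement about $A$.
\begin{itemize}
\item[(S)] If $X$ is a Banach space, $\Phi:A\to B(X)$ is any map, and $T:H\to X$ is linear with
$Ta=\Phi(a)T$ for $a\in A$, then $T$ is bounded.
\end{itemize}
Proposition \ref{tail} and \eqref{griffin} give (C2)$\Rightarrow$(S)$\Rightarrow$(C3). The position
of (S) between these two conditions depends on set theory. Let CH denote the continuum hypothesis,
and NDH the assertion that, for every compact space $\Omega$, all homomorphisms from $C(\Omega)$ into
Banach algebras are continuous. We use three known results.
\begin{itemize}
\item (Dales, Esterle; see \cite{D}, Section 5.7.) Under CH, if $P$ is a prime ideal of $C(\Omega)$
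and $C(\Omega)/P$ has cardinality $2^{\aleph_0}$, then $C(\Omega)/P$ has an algebra norm.
\item (Solovay, Woodin; see \cite{DW}.) NDH is relatively consistent with ZFC.
\item (Cuntz \cite{C}.) A seminorm on a $C^*$-algebra is continuous if it is continuous on every
commutative $C^*$-subalgebra.
\end{itemize}

\begin{proposition}
Under {\rm NDH}, statement {\rm(S)} is equivalent to {\rm(C3)}. Under {\rm CH}, and for separable $H$,
it is equivalent to {\rm(C2)}. In particular, for $L^\infty[0,1]$ acting on $L^2[0,1]$, statement
{\rm(S)} is independent of {\rm ZFC}.
\end{proposition}

\begin{proof}
Assume NDH and (C3). After replacing $X$ by $\overline{TH}$, the map $\Phi$ is an algebra
homomorphism. It is bounded by NDH and Cuntz's theorem, so Theorem \ref{main}(3) gives (S).

Now assume CH, let $H$ be separable, and let $\dim z_nH=\infty$. We keep the notation of the proof
of Proposition \ref{example}. If $Z$ is finite-dimensional, then (C3) fails, and so does (S).
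Otherwise put $g=\sum_j2^jp_j\in L^0(\mu)$, so that $\int g^2\,d\mu=\infty$. The functions $\chi_E$
with $\int_Eg^2\,d\mu<\infty$ include the $p_j$ and generate a proper ideal of $L^0(\mu)$. Choose
$\mathfrak m$ to contain this ideal. For $\xi\in L^2(\mu)$ the characteristic function of
$\{|\xi|>g\}$ lies in $\mathfrak m$, so $\xi/g$ agrees with a bounded function modulo $\mathfrak m$.
Thus $\rho(K)\subset[g]\,\pi(Z)$, where $[g]\ne0$ is the class of $g$ in $F$.

The algebra $\pi(Z)$ is a quotient of $Z$ by a prime ideal and has cardinality $2^{\aleph_0}$. Let $Y$
be its completion in an algebra norm. Put $X=Y^n$ and $T\xi=([g]^{-1}\rho(\xi_j))_{j=1}^n$, and let
$\Phi(x)\in B(X)$ be multiplication by the matrix $(\pi(x_{ij}))$. By \eqref{rho} we have
$Tx=\Phi(x)T$, and $\ker T$ is not closed. So (S) fails.
\end{proof}

We have not determined exactly when (S) holds under CH for non-separable $H$.

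\end{document}
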